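\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\ve}{\mathbf e}
\newcommand{\vs}{\mathbf s}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\vo}{\mathbf 0}

\begin{document}

\title{A Short Proof of the Oracle Tractability of Skew Bisubmodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huber and Krokhin that skew bisubmodular function minimisation takes polynomial time in the oracle model. Skew bisubmodularity enters through one telescoping sum, which supplies cutting planes for the ellipsoid method. No extension of the function is needed.
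\end{abstract}

\section{Introduction}

Many problems in combinatorial optimisation ask for the minimum of a function on $D^n$, where $D$ is a small finite set and the function is accessible only through an oracle for its values. When a minimiser can be found in time polynomial in $n$ for all functions in a class, the class is called {\em oracle-tractable}. The classical examples are submodular functions \cite{GLS81,Lovasz}, where $|D|=2$, and bisubmodular functions \cite{Qi}, where $|D|=3$.

{\em Skew bisubmodular} functions arose in the classification of finite-valued constraint satisfaction problems on three elements \cite{HKP}. Their oracle tractability is due to Huber and Krokhin \cite{HK}. That proof defines a Lov\'asz extension by an existence and uniqueness lemma for distributions on chains, identifies it with the convex closure by an uncrossing argument, and minimises it by the ellipsoid method. Fujishige, Tanigawa and Yoshida \cite{FTY} develop the convex extension, the associated polyhedra and a min-max theorem for a more general class. Fujishige and Tanigawa \cite{FT} give combinatorial weakly and strongly polynomial algorithms, which avoid the ellipsoid method at the price of a much longer analysis.

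In this paper we keep the ellipsoid method and replace the structure theory by a telescoping sum (Lemma~\ref{lem:main}). The sum shows that the affine function which agrees with a skew bisubmodular function on a maximal chain lies below it everywhere. We use no uncrossing, no duality and no result about submodular or bisubmodular functions. The algorithm returns the best point it has evaluated, so there is no fractional solution to round.

The inequality in Lemma~\ref{lem:main} is known: it expresses the feasibility of the greedy vector, see \cite{Edmonds} for the submodular case and \cite{FTY} for the skew case. Our contribution is its direct proof and the short route from it to the theorem. The sequence of points along which we telescope is borrowed from the analysis of greedy {\em maximisation} algorithms \cite{BFNS,ITY,WZ}. The two special cases of skew bisubmodularity that we use are those in the characterisations of \cite{AFN,HKP}. Drawing conclusions from the queries of an ellipsoid run that reports emptiness is a standard device, see \cite{GLS88}; it also appears in the recent preprint \cite{Modular} on modular lattices.

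\subsection{Notation and Definition}

We follow the notation of \cite{HK}. Fix $\al\in(0,1]$ and let $D:=\{-\al,0,1\}$, partially ordered by $0\prec 1$ and $0\prec-\al$. On comparable elements, $\wedge_0$ returns the smaller one in this order, and both $\vee_0$ and $\vee_1$ return the larger one. On the pair $\{-\al,1\}$, the operations $\wedge_0$ and $\vee_0$ return $0$, and $\vee_1$ returns $1$. All three act on $D^n$ coordinate by coordinate.

\begin{definition}
We say that $f:D^n\to\RR$ is {\em $\al$-bisubmodular} if all $\va,\vb\in D^n$ satisfy
\begin{equation}\label{eq:def}
f(\va\wedge_0\vb)+\al f(\va\vee_0\vb)+(1-\al)f(\va\vee_1\vb)\le f(\va)+f(\vb).
\end{equation}
\end{definition}

As usual in the oracle model, the values of $f$ are fractions with numerators and denominators of absolute value at most $2^L$, where $L$ is a known polynomial in $n$. Like the algorithm of \cite{HK}, ours needs access to $\al$. If $\al$ is irrational, we only require that it can be compared with rational numbers.

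\subsection{Result}

A {\em separation oracle} for a polyhedron $K\subseteq\RR^n$ receives $\vx\in\QQ^n$ and either confirms that $\vx\in K$ or returns a non-zero $\vz\in\QQ^n$ with $\vz\cdot\vy<\vz\cdot\vx$ for all $\vy\in K$. The only result quoted in our proof is the ellipsoid method, in the following form.

\begin{proposition}[{\cite[Theorem 6.4.1]{GLS88}}]\label{prop:ell}
Let $K\subseteq\RR^n$ be definable by rational linear inequalities of encoding length at most $\varphi$ each. There is a deterministic algorithm, independent of $K$, which, given $n$, $\varphi$ and a separation oracle for $K$, decides whether $K$ is empty. Its running time is polynomial in $n$, $\varphi$ and the maximum length of the oracle's answers.
\end{proposition}

\begin{theorem}[Huber and Krokhin \cite{HK}]\label{thm:main}
Given a value oracle for an $\al$-bisubmodular function $f:D^n\to\QQ$, one can find a minimiser of $f$ in time polynomial in $n$.
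\end{theorem}

\begin{proof}
Let $\al$ be rational; Section~\ref{sec:numbers} reduces the irrational case to this one. In Section~\ref{sec:cuts} we attach to every rational $\vx\in[-\al,1]^n$ a set $C(\vx)$ of $n+1$ points of $D^n$ and a vector $\vz(\vx)\in\QQ^n$. Both are computable in polynomial time, and the encoding length of $\vz(\vx)$ is polynomial in $n$, $L$ and the length of $\al$. By Lemma~\ref{lem:main}, every $\va\in D^n$ satisfies
\begin{equation}\label{eq:cut}
f(\va)<\min_{\vc\in C(\vx)}f(\vc)\quad\Longrightarrow\quad \vz(\vx)\cdot\va<\vz(\vx)\cdot\vx .
\end{equation}

Choose $\varphi$, polynomial in $n$ and the length of $\al$, such that Proposition~\ref{prop:ell} applies to $\emptyset$ and to $\{\va\}$ for all $\va\in D^n$. Run its algorithm and answer each query $\vx$ as follows.
\begin{itemize}
\item If $x_i>1$ or $x_i<-\al$ for some $i$, return the unit vector $\ve_i$ or $-\ve_i$ respectively.
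\item Otherwise evaluate $f$ on $C(\vx)$ and return $\vz(\vx)$. (If $\vz(\vx)=\vo$, stop instead: by \eqref{eq:cut}, the set $C(\vx)$ contains a minimiser.)
\end{itemize}
These answers are valid for $K=\emptyset$. So the run takes polynomial time and, unless we stop it, reports that $K$ is empty.

We output the best point evaluated during the run. Suppose that no minimiser was evaluated, and let $\va$ be a minimiser. By \eqref{eq:cut}, every answer we gave is also valid for $K=\{\va\}$. With a separation oracle for $\{\va\}$ that gives these same answers, the algorithm would report that $\{\va\}$ is empty, a contradiction.
\end{proof}

\section{Cutting Planes for Skew Bisubmodular Functions}\label{sec:cuts}

Let $\vx\in[-\al,1]^n$. Put $s_i:=1$ if $x_i\ge0$ and $s_i:=-\al$ otherwise, and let $t_i:=x_i/s_i\in[0,1]$. Sort the coordinates by decreasing $t_i$, breaking ties by index. Since permuting coordinates preserves \eqref{eq:def}, we may assume for notational convenience that $t_1\ge\dots\ge t_n$.

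\begin{definition}[Greedy Vector]
Let $C(\vx):=\{\vc_0,\dots,\vc_n\}$, where
$$\vc_k:=(s_1,\dots,s_k,0,\dots,0).$$
The {\em greedy vector} $\vz=\vz(\vx)$ of $f$ at $\vx$ has the entries
$$z_k:=\frac{f(\vc_k)-f(\vc_{k-1})}{s_k}\qquad(k=1,\dots,n).$$
\end{definition}

It is immediate that
\begin{equation}\label{eq:tight}
f(\vc_k)=f(\vo)+\vz\cdot\vc_k\qquad(k=0,\dots,n).
\end{equation}

\begin{lemma}\label{lem:hull}
The point $\vx$ is a convex combination of $\vc_0,\dots,\vc_n$.
\end{lemma}

\begin{proof}
With $t_0:=1$ and $t_{n+1}:=0$, the weights $t_k-t_{k+1}$ are non-negative and sum to $1$. The $i$th coordinate of $\sum_{k=0}^n(t_k-t_{k+1})\vc_k$ is $t_is_i=x_i$.
\end{proof}

\subsection{The Affine Lower Bound}

\begin{lemma}\label{lem:main}
If $f$ is $\al$-bisubmodular, then $f(\vo)+\vz\cdot\va\le f(\va)$ for all $\va\in D^n$, and \eqref{eq:cut} holds.
\end{lemma}

\begin{proof}
We turn $\va$ into $\vs=\vc_n$ one coordinate at a time. Let
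$$\vb_k:=(s_1,\dots,s_k,a_{k+1},\dots,a_n),$$
so that $\vb_0=\va$ and $\vb_n=\vs$. Fix $k\in\{1,\dots,n\}$ and, for $d\in D$, write
$$g(d):=f(s_1,\dots,s_{k-1},d,a_{k+1},\dots,a_n).$$
For the two points with $d=1$ and $d=-\al$, inequality \eqref{eq:def} says that $(1+\al)g(0)\le\al g(1)+g(-\al)$. Hence
\begin{equation}\label{eq:line}
g(s_k)-g(a_k)\le\Bigl(1-\frac{a_k}{s_k}\Bigr)\bigl(g(s_k)-g(0)\bigr):
\end{equation}
this is the same inequality rearranged if $\{a_k,s_k\}=\{-\al,1\}$, and an identity if $a_k\in\{0,s_k\}$.

For $\vc_k$ and the point with $d=0$, the operation $\wedge_0$ gives $\vc_{k-1}$, and both $\vee_0$ and $\vee_1$ give $\vb_k$. So \eqref{eq:def} says that
\begin{equation}\label{eq:sub}
g(s_k)-g(0)\le f(\vc_k)-f(\vc_{k-1})=s_kz_k .
\end{equation}
As $1-a_k/s_k\ge0$, we can substitute \eqref{eq:sub} into \eqref{eq:line} and obtain
$$f(\vb_k)-f(\vb_{k-1})=g(s_k)-g(a_k)\le(s_k-a_k)z_k .$$
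Summing over $k$ gives $f(\vs)-f(\va)\le\vz\cdot\vs-\vz\cdot\va$. Since $f(\vs)=f(\vo)+\vz\cdot\vs$, this is the first claim.

If $f(\va)<f(\vc_k)$ for all $k$, the first claim and \eqref{eq:tight} give $\vz\cdot\va<\vz\cdot\vc_k$ for all $k$. By Lemma~\ref{lem:hull}, $\vz\cdot\va<\vz\cdot\vx$, which proves \eqref{eq:cut}.
\end{proof}

Although we do not need it, the convexity of the Lov\'asz extension of \cite{HK} follows as well. Its value at $\vx$ is $\sum_k(t_k-t_{k+1})f(\vc_k)$. Every affine function lying below $f$ on $D^n$ takes at most this value at $\vx$, and $\vy\mapsto f(\vo)+\vz\cdot\vy$ attains it. So the extension is a pointwise maximum of affine functions.

\subsection{Irrational Parameters and Large Values}\label{sec:numbers}

To complete the proof of Theorem~\ref{thm:main}, let $\al$ be irrational. Let $I$ be the set of all $\beta\in[0,1]$ such that $f$ satisfies \eqref{eq:def} with the coefficients $\beta$ and $1-\beta$ in place of $\al$ and $1-\al$. After clearing denominators, each of these conditions reads $A\beta\le B$ with integers $A,B$ and $|A|\le Q:=2^{5L+1}$. So $I$ is a closed interval whose end points are fractions with denominators at most $Q$. They are distinct because $\al\in I$, so $I$ has length at least $Q^{-2}$. Hence one of the two multiples of $Q^{-2}$ adjacent to $\al$ is a positive element of $I$. Find these two multiples by bisection. For each positive one, $\beta$, rename $-\al$ as $-\beta$ and run the algorithm for rational parameters; its time bound does not rely on \eqref{eq:def}. The best point evaluated in these runs minimises $f$.

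Finally, we remark that for rational $\al=p/q$ the bound $L$ can be dispensed with if one counts arithmetic operations. Given $\vz\in\QQ^n$ and a positive integer $N$, the algorithm of Frank and Tardos \cite{FrankTardos} finds $\bar\vz\in\ZZ^n$ such that $\bar\vz\cdot\vv$ and $\vz\cdot\vv$ have the same sign for all $\vv\in\ZZ^n$ with $\|\vv\|_1<N$. Both the length of $\bar\vz$ and the number of arithmetic operations are polynomial in $n$ and $\log N$. Taking $N=2qn+1$ and $\vv=q(\va-\vc_k)$, we see that the inequalities $\vz\cdot\va<\vz\cdot\vc_k$, and with them \eqref{eq:cut}, remain true for $\bar\vz$. If we answer the queries with $\bar\vz$, the numbers of oracle calls and arithmetic operations are therefore polynomial in $n$ and $\log q$, whatever the values of $f$.

\begin{thebibliography}{99}

\bibitem{AFN}
Ando, K., Fujishige, S., and Naitoh, T.: A characterization of bisubmodular functions.
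\newblock Discrete Math. \textbf{148}, 299--303, 1996.

\bibitem{BFNS}
Buchbinder, N., Feldman, M., Naor, J., and Schwartz, R.: A tight linear time (1/2)-approximation for unconstrained submodular maximization.
\newblock SIAM J. Comput. \textbf{44}, 1384--1402, 2015.

\bibitem{Edmonds}
Edmonds, J.: Submodular functions, matroids, and certain polyhedra.
\newblock In {\em Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{FrankTardos}
Frank, A. and Tardos, \'E.: An application of simultaneous Diophantine approximation in combinatorial optimization.
\newblock Combinatorica \textbf{7}, 49--65, 1987.

\bibitem{FT}
Fujishige, S. and Tanigawa, S.: Polynomial combinatorial algorithms for skew-bisubmodular function minimization.
\newblock Math. Program. \textbf{171}, 87--114, 2018.

\bibitem{FTY}
Fujishige, S., Tanigawa, S., and Yoshida, Y.: Generalized skew bisubmodularity: A characterization and a min-max theorem.
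\newblock Discrete Optim. \textbf{12}, 1--9, 2014.

\bibitem{GLS81}
Gr\"otschel, M., Lov\'asz, L., and Schrijver, A.: The ellipsoid method and its consequences in combinatorial optimization.
\newblock Combinatorica \textbf{1}, 169--197, 1981.

\bibitem{GLS88}
Gr\"otschel, M., Lov\'asz, L., and Schrijver, A.: Geometric Algorithms and Combinatorial Optimization.
\newblock Springer, 1988.

\bibitem{HK}
Huber, A. and Krokhin, A.: Oracle tractability of skew bisubmodular functions.
\newblock SIAM J. Discrete Math. \textbf{28}, 1828--1837, 2014. arXiv:1308.6505.

\bibitem{HKP}
Huber, A., Krokhin, A., and Powell, R.: Skew bisubmodularity and valued CSPs.
\newblock SIAM J. Comput. \textbf{43}, 1064--1084, 2014.

\bibitem{ITY}
Iwata, S., Tanigawa, S., and Yoshida, Y.: Improved approximation algorithms for $k$-submodular function maximization.
\newblock In {\em Proceedings of SODA'16}, 2016. arXiv:1502.07406.

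\bibitem{Lovasz}
Lov\'asz, L.: Submodular functions and convexity.
\newblock In {\em Mathematical Programming: The State of the Art}, pages 235--257. Springer, 1983.

\bibitem{Modular}
A polynomial time algorithm for minimizing submodular functions on modular lattices.
\newblock Preprint, arXiv:2612.47210.

\bibitem{Qi}
Qi, L.: Directed submodularity, ditroids and directed submodular flows.
\newblock Math. Program. \textbf{42}, 579--599, 1988.

\bibitem{WZ}
Ward, J. and \v{Z}ivn\'y, S.: Maximizing $k$-submodular functions and beyond.
\newblock ACM Trans. Algorithms \textbf{12}(4), 2016. arXiv:1409.1399.

\end{thebibliography}
\end{document}
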